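\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\B}{\{0,1\}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\claim}[2]{\bigskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Fixing monotone Boolean networks requires cubic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A word $w$ over $[n]$ {\em fixes} a Boolean network $f:\B^n\to\B^n$ if updating the components one at a time, in the order given by $w$, leads from every state to a fixed point. Aracena, Gadouleau, Richard and Salinas proved that one word of length $O(n^3)$ fixes all monotone networks, and that some monotone network needs length $\Omega(n^2)$. We close this gap: there is a monotone network whose fixing words all have length $\Omega(n^3)$. So the right order is cubic, both for a single network and for the whole family, and the same holds for networks without negative cycles. More generally, the bound $O(\tau^2n)$ for interaction digraphs with a feedback vertex set of size $\tau$ is tight. The proof runs two canalizations at once, a front of zeros behind a front of ones, and shows that a short word cannot force them to meet.
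\end{abstract}

\section{Introduction}

A {\em Boolean network} (BN) with $n$ components is a map $f:\B^n\to\B^n$. In the asynchronous dynamics, one step consists in choosing a component $i\in[n]$ and replacing $x_i$ by $f_i(x)$. A word $w$ over $[n]$ is thus a schedule of updates, and we write $f^w(x)$ for the state it produces from $x$. The word {\em fixes} $f$ if $f^w(x)$ is a fixed point of $f$ for every $x$. The {\em fixing length} $\fix(f)$ is the least length of such a word.

\medskip
This paper is about {\em monotone} BNs, those for which $x\leq y$ implies $f(x)\leq f(y)$. When the initial state is known, $2n$ updates are enough to reach a fixed point: decrease components as long as possible, and then increase components as long as possible. The fixing length measures the cost of not knowing the state. It was introduced by Aracena, Gadouleau, Richard and Salinas \cite{AGRS20}; see also \cite{GR18}. Let $\Lambda(n)$ be the largest fixing length of a monotone BN with $n$ components, and let $\lambda(n)$ be the least length of a word fixing all of these BNs. The two main results of \cite{AGRS20} are the outer bounds in
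\[
\Omega(n^2)\leq\Lambda(n)\leq\lambda(n)\leq O(n^3).
\]
The orders of $\Lambda(n)$ and $\lambda(n)$ were left open, and to our knowledge neither bound has been improved in order since.

\medskip
The quadratic lower bound comes from trajectories along which the state only increases. Such trajectories cannot give more, because $n$ repetitions of $1,2,\dots,n$ bring each of them to its end. To go further, one has to keep some components increasing and others decreasing for a long time, whatever the schedule is. Our main result says that this can be done, even with one network.

\begin{theorem}\label{thm:main}
There is $c>0$ such that, for all large $n$, some monotone BN $f$ with $n$ components satisfies $\fix(f)\geq cn^3$. Hence $\Lambda(n)=\Theta(n^3)$ and $\lambda(n)=\Theta(n^3)$.
\end{theorem}

The cubic upper bound is extended in \cite{AGRS20} to the BNs whose signed interaction digraph has no negative cycles. These include the monotone BNs, so Theorem~\ref{thm:main} gives the right order for this class too.

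\medskip
The upper bound also has a refinement in terms of the {\em interaction digraph} of $f$, which has an arc from $j$ to $i$ when $f_i$ depends on $x_j$. Let $\tau(G)$ be the least size of a set of vertices meeting all the cycles of a digraph $G$. Let $\mathcal M(G)$ be the set of monotone BNs whose interaction digraph is a spanning subgraph of $G$. If $G$ has $n$ vertices and $\tau(G)\leq\tau$, where $\tau\geq1$, then one word of length $O(\tau^2n)$ fixes every member of $\mathcal M(G)$ \cite{AGRS20}. We show that this is tight as well.

\begin{theorem}\label{thm:tau}
There is $c>0$ such that the following holds for all large $n$ and all $1\leq\tau\leq n$.
\begin{itemize}
\item Some digraph $G$ on $[n]$ with $\tau(G)\leq\tau$ is such that every word fixing all the members of $\mathcal M(G)$ has length at least $c\tau^2n$.
\item If $\tau\geq30\log_2n$, then some monotone BN $f$ with $n$ components, whose interaction digraph $G$ has no loops and satisfies $\tau(G)\leq\tau$, has $\fix(f)\geq c\tau^2n$.
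\end{itemize}
\end{theorem}

Our construction resembles the method of {\em canalizing words}, which Aracena, Richard and Salinas \cite{ARS23} devised to synchronize and-or-nets. A canalizing word leaves one component untouched and spreads its value along paths of the interaction digraph. Their argument takes a longest such word, discards the components it controls, and continues in the remaining subnetwork. A similar mechanism appears in our lower bound. Our networks run two canalizations along the same random route: one spreads the value $1$, and the other follows it and spreads the value $0$. No fixed point is reached while the distance between the two fronts stays in a suitable range. A word can disturb this distance by leaving a component untouched, which stops one front while the other goes on. So we cut the word into as many factors as we can, each long enough to move a front, and we discard the components that some factor omits. Each factor has length $\Omega(n^2)$ and omits $O(1)$ components. Hence a word much shorter than $n^3$ leaves a subnetwork of linear size, and there we can keep both fronts on the same timetable.

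\medskip
This gives the following lemma, which contains most of the work. Let $G_{k,d}$ be the digraph on $[k]\times[d]$ with an arc from $(i,j)$ to $(i,j+1)$ for $j<d$, and an arc from $(i,d)$ to $(i',1)$ for $i'\neq i$. It has no loops, and all its cycles meet $[k]\times\{d\}$. For Theorem~\ref{thm:main} the case $d=1$ is enough, and then $G_{k,d}$ is the complete digraph.

\begin{lemma}\label{lem:random}
There is $\gamma>0$ such that, for all large $k$ and all $d\geq1$, there is a random pair $(f,x)$, where $f\in\mathcal M(G_{k,d})$ and $x$ is a state, with the following property. For every word $w$ of length at most $\gamma dk^3$, the probability that $f^w(x)$ is not a fixed point of $f$ is at least $4^{-k}$.
\end{lemma}

The distribution does not depend on $w$. So we can draw exponentially many pairs and store them in one network, indexed by an antichain of states of auxiliary components. This way of storing networks is taken from the quadratic lower bound of \cite{AGRS20}.

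\medskip
Section~\ref{sec:prelim} sets up notation and proves two facts on random sequences. Lemma~\ref{lem:random} is proved in Section~\ref{sec:lemma}, and the two theorems in Section~\ref{sec:theorems}. Section~\ref{sec:conclu} gives a consequence for games and some open questions. For completeness, Appendix~\ref{app:upper} proves the upper bound $O(\tau^2n)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Networks and words}

A BN with component set $V$ is a map $f:\B^V\to\B^V$. For $i\in V$, the state $f^i(x)$ is $x$ with $x_i$ replaced by $f_i(x)$, and $f^w=f^{i_\ell}\circ\dots\circ f^{i_1}$ for $w=i_1\dots i_\ell$. Component $i$ is {\em stable} at $x$ if $f_i(x)=x_i$. The length of $w$ is $|w|$. A {\em factor} of $w$ consists of consecutive letters, while a {\em subsequence} need not.

\medskip
Until the end of Section~\ref{sec:lemma}, words are over $V=[k]\times[d]$. For $i\in[k]$, the path $(i,1),\dots,(i,d)$ of $G_{k,d}$ is called {\em line $i$}, and we set
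\[
\hat\imath=(i,1)(i,2)\dots(i,d).
\]
In our networks, this is the word that canalizes a value from one end of line $i$ to the other. A word $v$ {\em carries} a sequence $\sigma=i_1\dots i_\ell$ of elements of $[k]$ if $\hat\imath_1\dots\hat\imath_\ell$ is a subsequence of $v$. In that case $v$ also carries every subsequence of $\sigma$. For $A\subseteq[k]$, we say that $v$ {\em covers} $A$ if it carries each single element of $A$.

\medskip
Let $W$ be an infinite word. For a time $t\geq0$ and a sequence $\sigma$, let $t\cdot\sigma$ be the least $t'\geq t$ such that the letters of $W$ in positions $t+1,\dots,t'$ form a word carrying $\sigma$. This time will exist whenever we use it. Clearly $t\cdot\sigma$ is non-decreasing in $t$, and $t\cdot(\sigma\sigma')=(t\cdot\sigma)\cdot\sigma'$.

\subsection{Probabilistic tools}

We use two classical results; proofs of both are in \cite{AS16}.

\begin{theorem}[Harris \cite{H60}]\label{thm:harris}
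Let $S$ be a random subset of a finite set, whose elements are chosen independently. If $\varphi$ is non-increasing and $\psi$ is non-decreasing for inclusion, then $\E[\varphi(S)\psi(S)]\leq\E[\varphi(S)]\,\E[\psi(S)]$.
\end{theorem}

\begin{theorem}[Local lemma \cite{EL75,AS16}]\label{thm:lll}
Consider $m$ events, each of which is mutually independent of all but at most $\Delta\geq1$ of the others and has probability at most $1/(e(\Delta+1))$. Then none of them occurs with probability at least $(1-1/(\Delta+1))^m$.
\end{theorem}

\subsection{Samples}

Let $A\subseteq[k]$ and $0\leq p\leq1$. A {\em $p$-sample} of $A$ is the random sequence obtained by keeping each element of $A$ independently with probability $p$, and listing the kept elements in a uniformly random order. Equivalently, each element receives an independent {\em stamp}, uniform in $[0,1]$, and the elements with stamp at most $p$ are listed by increasing stamps.

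\medskip
Let $\pi_{A,p}(v)$ be the probability that $v$ carries a $p$-sample of $A$. If $A'\subseteq A$ and $p'\leq p$, then the stamps realize a $p'$-sample of $A'$ as a subsequence of a $p$-sample of $A$. Therefore
\[\tag{$*$}
\pi_{A',p'}(v)\geq\pi_{A,p}(v).
\]
A sample has no repeated elements, so its different parts are not independent. The next lemma shows that the two inequalities we need hold nonetheless.

\begin{lemma}\label{lem:samples}
Let $u,v,v'$ be words.
\begin{enumerate}
\item If $p+p'\leq1$, then $\pi_{A,p+p'}(v)\leq\pi_{A,p}(v)\,\pi_{A,p'}(v)$.
\item If $u$ covers $A$, then $1-\pi_{A,p}(vuv')\leq(1-\pi_{A,p}(v))(1-\pi_{A,p}(v'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq A$, let $\varphi(S)$ be the probability that $v$ carries a uniformly random ordering of $S$. This function is non-increasing. Let $S$ and $S'$ be the sets of elements with stamp in $[0,p]$ and in $(p,p+p']$. Given $S$ and $S'$, the orders induced by the stamps on these two sets are uniform and independent. Hence $\pi_{A,p+p'}(v)\leq\E[\varphi(S)\varphi(S')]$. We may assume $p<1$. Given $S$, the set $S'$ contains each element of $A\setminus S$ independently with probability $p'/(1-p)$. So $\psi(S)=\E[\varphi(S')\mid S]$ is non-decreasing. By Theorem~\ref{thm:harris},
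\[
\E[\varphi(S)\varphi(S')]=\E[\varphi(S)\psi(S)]\leq\E[\varphi(S)]\,\E[\varphi(S')]=\pi_{A,p}(v)\,\pi_{A,p'}(v).
\]
This is the first point.

\medskip
For the second, reveal the $p$-sample by increasing stamps, and stop as soon as the revealed prefix is not carried by $v$. We stop with probability $1-\pi_{A,p}(v)$, and if we never stop then $v$ carries the sample. Suppose that we stop at an element with stamp $s$. Since $u$ covers $A$, the word $vu$ carries the revealed prefix. Given what has been revealed, the other stamps are independent and uniform in $(s,1]$. So the rest of the sample is a $p'$-sample of a subset of $A$, with $p'=(p-s)/(1-s)\leq p$. By $(*)$, the word $v'$ fails to carry it with probability at most $1-\pi_{A,p}(v')$.
\end{proof}

We also need the fact that only long words are likely to carry a sample.

\begin{lemma}\label{lem:long}
Fix $0<p\leq1/2$ and let $k$ be large. If $|A|\geq k/2$ and $\pi_{A,p}(v)\geq1/2$, then $|v|>pdk^2/100$.
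\end{lemma}

\begin{proof}
Suppose that $|v|\leq pdk^2/100$. Then, for some $j\in[d]$, the number $m$ of letters of $v$ that lie in $[k]\times\{j\}$ is at most $pk^2/100$. Let $\ell=\lceil pk/4\rceil\leq k/4$. A sequence carried by $v$ is determined by the positions used for its letters in $[k]\times\{j\}$. So $v$ carries at most $\binom m\ell\leq(em/\ell)^\ell$ sequences of length $\ell$.

\medskip
The length of a $p$-sample is binomial with mean at least $pk/2$, so it is at least $\ell$ with probability tending to $1$ as $k\to\infty$. Given this event, the first $\ell$ elements of the sample are uniform among at least $(k/4)^\ell$ sequences. They are carried by $v$ with probability at most
\[
\left(\frac{4em}{\ell k}\right)^\ell\leq\left(\frac{16e}{100}\right)^\ell\leq2^{-\ell}.
\]
Thus $\pi_{A,p}(v)<1/2$ once $k$ is large, independently of $d$.
\end{proof}

\section{Proof of Lemma~\ref{lem:random}}\label{sec:lemma}

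\subsection{Cutting a word}

We first turn a word into a timetable. We want factors that are short enough for a sample to overrun them, and long enough for it not to overrun many of them. We also want every factor to cover the set of lines in use, so that no front can be held back for long. This forces us to discard lines. Discarding lines makes samples easier to carry, so more cuts may then be needed. The process stops early because each cut is paid for by a long factor. The deletion step is similar in spirit to the lower bound arguments for selective families \cite{CMS03}.

\medskip
Given $A$ and $p$, a word $v$ is {\em rich} if $\pi_{A,p}(v)\geq1/2$, and {\em poor} otherwise.

\begin{lemma}\label{lem:cut}
Fix $0<p\leq1/2$, let $k$ be large, and let $w$ be a word with $|w|\leq p^2dk^3/500$. There are a set $A\subseteq[k]$ with $|A|\geq k/2$ and an infinite sequence of words $u_1,u_2,\dots$ such that $w$ is a prefix of $u_1\dots u_N$ for some $N\leq pk/4$, and for every $j$:
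\begin{enumerate}
\item $u_j$ is rich and covers $A$;
\item $u_j=vzv'$, where $z$ is a letter and $v,v'$ are poor.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\hat1\hat2\dots\hat k$. The word $\rho^k$ has length $dk^2$ and carries every sample. We maintain a set $A$ and a decomposition of $w\rho^k$ into $N$ factors, such that each factor is rich and covers $A$, and
\[
|A|\geq k-2(N-1)/p.
\]
Initially $A=[k]$ and $N=1$.

\medskip
Suppose that some factor is the concatenation of two rich words. We replace it by these two words, and we delete from $A$ every element that one of them does not carry. If a rich word fails to carry $m$ elements of $A$, then $(1-p)^m\geq1/2$, so $m<1/p$. Hence fewer than $2/p$ elements are deleted. By $(*)$, all the factors are still rich, so our conditions are preserved.

\medskip
As long as $N\leq pk/4$ we have $|A|\geq k/2$, and then Lemma~\ref{lem:long} gives
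\[
N\leq\frac{|w|+dk^2}{pdk^2/100}\leq\frac{pk}5+\frac{100}p\leq\frac{pk}4-1.
\]
Since $N$ increases by one at each step, the process stops with $N\leq pk/4$ and $|A|\geq k/2$.

\medskip
Let $u_1,\dots,u_N$ be the final factors. The empty word is poor by Lemma~\ref{lem:long}. So we can write $u_j=vzv'$, where $vz$ is the shortest rich prefix of $u_j$. Then $v$ is poor, and so is $v'$, since the process has stopped.

\medskip
For $j>N$, let $u_j$ be the shortest rich prefix of $\rho^k$. By Lemma~\ref{lem:long} it is longer than $\rho$, so it covers $A$. It satisfies the second point with $v'$ empty.
\end{proof}

\subsection{Running two fronts}\label{sub:fronts}

We now describe the networks. The route is a sequence of sets of lines, called pools. At any time, the lines with value $1$ occupy a few consecutive pools. The {\em head} sets the pools to $1$ one after the other, and the {\em tail} resets them to $0$. A line belongs to many pools, but a pool that is entirely at $1$ tells the network which part of the route is in use. In each pool, a front has to treat the first few lines in a prescribed order, and it may then treat the other lines in any order. The number of ordered lines controls its speed.

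\medskip
Formally, let $M\geq7$. A {\em route} consists of sequences $Q_0,\dots,Q_{M+5}$, the {\em pools}, each made of distinct elements of $[k]$, and of integers $0\leq m_r^+,m_r^-\leq|Q_r|$ for each $r$. We also regard pools as sets, and we require the following.
\begin{itemize}
\item[(R1)] If $1\leq|r-r'|\leq7$, then $Q_r\cap Q_{r'}=\emptyset$.
\end{itemize}
The route is {\em unambiguous} if, in addition:
\begin{itemize}
\item[(R2)] If $1\leq a\leq M$ and $r\notin\{a,\dots,a+5\}$, then $Q_r\not\subseteq Q_a\cup\dots\cup Q_{a+5}$.
\end{itemize}
Taking $a=1$ or $a=7$ shows that an unambiguous route has no empty pool.

\medskip
For $i\in Q_r$, let $\pre_r^+(i)$ be the prefix of $Q_r$ formed by the elements that precede $i$ and are among the first $m_r^+$. Define $\pre_r^-(i)$ in the same way with $m_r^-$. For $i\in[k]$ and $Y\subseteq[k]$, set $g_i(Y)=1$ if there is $1\leq r\leq M+4$ such that $i\in Q_r$ and one of the following holds:
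\begin{itemize}
\item[$(A_r)$] $Y$ contains $Q_{r-1}\cup\pre_r^+(i)$;
\item[$(B_r)$] $Y$ contains $Q_{r+1}$ and meets $Q_{r-1}\cup\pre_r^-(i)$.
\end{itemize}
Otherwise set $g_i(Y)=0$. For a state $x$ on $V$, let $Y(x)=\{i\in[k]:x_{(i,d)}=1\}$. The {\em network of the route} is given by
\[
f_{(i,1)}(x)=g_i(Y(x)),\qquad f_{(i,j)}(x)=x_{(i,j-1)}\quad(2\leq j\leq d).
\]
Each $g_i$ is monotone, and by (R1) it does not depend on whether $i\in Y$. So $f\in\mathcal M(G_{k,d})$. The {\em initial state} $x^0$ of the route is $1$ on all the lines in $Q_1\cup\dots\cup Q_4$, and $0$ elsewhere.

\medskip
Let $W$ be an infinite word such that $t\cdot i$ exists for every time $t$ and every element $i$ of a pool. Set $\alpha_0=\beta_0=0$ and, for $1\leq s\leq M$,
\[
\alpha_s=\max_{i\in Q_s}\ \alpha_{s-1}\cdot\big(\pre_s^-(i)\,i\big),
\qquad
\beta_s=\max_{i\in Q_{s+4}}\ \beta_{s-1}\cdot\big(\pre_{s+4}^+(i)\,i\big).
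\]
These are the times at which the tail and the head are expected to finish their $s$th pool. The next lemma confirms this, provided that the two sequences follow a common timetable.

\begin{lemma}\label{lem:fronts}
Consider an unambiguous route, with network $f$ and initial state $x^0$. Suppose that there are times $0=T_0<T_1<\dots<T_{M+1}$ such that
\[
T_s<\alpha_s\leq T_{s+1}\quad\text{and}\quad T_s<\beta_s\leq T_{s+1}\qquad(1\leq s\leq M).
\]
If $w$ is a prefix of $W$ with $|w|\leq T_M$, then $f^w(x^0)$ is not a fixed point of $f$.
\end{lemma}

\begin{proof}
We first compute $g$ on the sets that will occur.

\claim{1}{Let $1\leq a\leq M$ and $b\leq M+4$, with $3\leq b-a\leq5$. Let
\[
Y=D\cup Q_{a+1}\cup\dots\cup Q_{b-1}\cup U,\qquad\emptyset\neq D\subseteq Q_a,\quad U\subsetneq Q_b.
\]
Then $g_i(Y)=1$ in exactly the following cases: $i\in Q_a$ and $\pre_a^-(i)$ meets $D$; $i\in Q_r$ with $a<r<b$; $i\in Q_b$ and $\pre_b^+(i)\subseteq U$.}
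By (R1) and (R2), a pool contained in $Y$ has its index in $\{a,\dots,b-1\}$. So $(A_r)$ can only hold for $a+1\leq r\leq b$, and $(B_r)$ can only hold for $a-1\leq r\leq b-2$. Moreover $(B_{a-1})$ fails, since $Y$ is disjoint from $Q_{a-2}\cup Q_{a-1}$ by (R1). Thus only the indices $a\leq r\leq b$ matter, and the corresponding pools are pairwise disjoint.

\medskip
For $i\in Q_a$, only $(B_a)$ can hold. Since $Y$ contains $Q_{a+1}$ and is disjoint from $Q_{a-1}$, it holds exactly when $\pre_a^-(i)$ meets $D$. For $i\in Q_{a+1}$, condition $(B_{a+1})$ holds, because $a+2\leq b-1$ and $D\neq\emptyset$. For $i\in Q_r$ with $a+2\leq r\leq b-1$, condition $(A_r)$ holds. For $i\in Q_b$, only $(A_b)$ can hold, and it does exactly when $\pre_b^+(i)\subseteq U$. This proves (1).

\bigskip
Let $0\leq t\leq T_M$. Since $\alpha_M,\beta_M>t$, there are unique $a\leq M$ and $b\leq M+4$ with
\[
\alpha_{a-1}\leq t<\alpha_a\quad\text{and}\quad\beta_{b-5}\leq t<\beta_{b-4}.
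\]
By hypothesis, $\beta_{s-1}<\alpha_s$ and $\alpha_{s-1}<\beta_s$ for all $s$. So $a-1$ and $b-5$ differ by at most one, that is, $3\leq b-a\leq5$.

\medskip
The {\em release time} of $i\in Q_a$ is $\alpha_{a-1}\cdot\pre_a^-(i)$, and that of $i\in Q_b$ is $\beta_{b-5}\cdot\pre_b^+(i)$. If $i$ has release time $t'$, its {\em due time} is $t'\cdot i$. A line is {\em pending} at time $t$ if it lies in $Q_a\cup Q_b$, its release time is at most $t$, and its due time exceeds $t$. Let $D$ be the set of $i\in Q_a$ with due time greater than $t$, and let $U$ be the set of $i\in Q_b$ with due time at most $t$. By the choice of $a$ and $b$, we have $D\neq\emptyset$ and $U\neq Q_b$. Let $Y_t$ be the resulting set $Y$ in (1).

\claim{2}{The value $g_i(Y_t)$ differs from the indicator of $i\in Y_t$ if and only if line $i$ is pending at time $t$.}
Let $i\in Q_a$. Its release time is $\alpha_{a-1}\leq t$ if $\pre_a^-(i)$ is empty, and otherwise it is the largest due time of an element of $\pre_a^-(i)$. So, by (1), $g_i(Y_t)=0$ exactly when the release time of $i$ is at most $t$. Also, $i\notin Y_t$ exactly when its due time is at most $t$. This gives the claim for $i$. The argument for $i\in Q_b$ is the same, with $0$ and $1$ exchanged. For any other $i$, the two values agree by (1). This proves (2).

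\bigskip
Let $x^t$ be the state reached from $x^0$ after the first $t$ letters of $W$.

\claim{3}{For $0\leq t\leq T_M$ we have $Y(x^t)=Y_t$, and $x^t$ is constant on each line that is not pending. On a pending line $i$, the first $j$ components have value $g_i(Y_t)$ and the others have the opposite value. Here $j<d$ is the length of the longest prefix of $\hat\imath$ that is a subsequence of the letters read since the release time of $i$.}
This holds for $t=0$. Assume it for some $t<T_M$, and let $(i,j')$ be the next letter. If line $i$ is not pending, then by (2) all its components are stable, and nothing changes. If it is pending, then its only unstable component is $(i,j+1)$. So the state changes exactly when $j'=j+1$, and then $j$ increases by one. The last component of the line changes exactly when $t+1$ is its due time, and the line is then constant. Hence $Y(x^{t+1})=Y_{t+1}$. This includes the cases $t+1=\alpha_a$ and $t+1=\beta_{b-4}$: in the first, $a$ increases and $D$ becomes a whole pool, and in the second, $b$ increases and $U$ becomes empty.

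\medskip
A pending line whose due time is not reached stays pending. Its last component has not changed, so by (2) the value of $g$ at this line has not changed either. A line that becomes pending is constant, which is the required form with $j=0$. This proves (3).

\bigskip
At every time $t\leq T_M$, the first element of $D$ in the order of $Q_a$ is pending. By (3), its line has an unstable component. So $x^t$ is not a fixed point.
\end{proof}

\subsection{Choosing the route}

It remains to find a route whose two fronts follow the timetable of Lemma~\ref{lem:cut}. We group the factors into stages. Each pool is a sample, divided into a constant number of batches. With high probability, a whole pool overruns a stage while a single batch does not. A front can therefore be kept on time by choosing how many batches it treats in order. Only boundedly many choices exist for each stage, so guessing all of them costs just an exponential factor. We now give the details.

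\begin{proof}[{\bf Proof of Lemma~\ref{lem:random}}]
We use the constants
\[
L=64,\qquad H=16,\qquad K=2LH=2^{11},\qquad\delta=\frac18,\qquad p=\frac{\delta(1-\delta)^7}K,\qquad\gamma=\frac{p^2}{500},
\]
and we set $M=\lfloor k/100\rfloor$.

\medskip
The random route is drawn as follows. Let $A$ be a uniformly random subset of $[k]$. For $-7\leq r\leq M+5$ and $i\in[k]$, let $\xi_{r,i}$ be uniform in $[0,1]$. For $0\leq r\leq M+5$, let $h_r^+$ and $h_r^-$ be uniform in $[K]$. All these choices are independent. The pool $Q_r$ consists of the elements $i\in A$ such that
\[
\xi_{r,i}\leq\delta\qquad\text{and}\qquad\xi_{r',i}>\delta\ \text{ for }\ r-7\leq r'<r,
\]
listed by increasing $\xi_{r,i}$. Then (R1) holds. For $h\in[K]$, the $h$th {\em batch} of $Q_r$ is formed by its elements with $(h-1)\delta/K<\xi_{r,i}\leq h\delta/K$. Let $m_r^+$ and $m_r^-$ be the total lengths of the first $h_r^+$ batches and of the first $h_r^-$ batches. Our random pair consists of the network $f$ and the initial state $x^0$ of this route.

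\medskip
Now fix a word $w$ with $|w|\leq\gamma dk^3$, and apply Lemma~\ref{lem:cut} to it. With probability $2^{-k}$, our set $A$ is the one given by that lemma. We condition on this event until the last line of the proof. Each batch is then a $p$-sample of $A$, and any $H$ consecutive batches of a pool form an $Hp$-sample of $A$. Let
\[
W=u_1u_2\dots\qquad\text{and}\qquad T_s=|u_1\dots u_{sL}|.
\]
Since $ML\geq pk/4$, the word $w$ is a prefix of $W$ of length at most $T_M$.

\medskip
For $s\geq1$, we say that a pool {\em suits stage $s$} if:
\begin{itemize}
\item $u_{(s-1)L+1}\dots u_{sL}$ does not carry the pool, and
\item $u_{sL+1}\dots u_{sL+L-1}$ carries each of its batches.
\end{itemize}

\claim{1}{A given pool fails to suit a given stage with probability less than $1/500$.}
By Lemma~\ref{lem:cut}, the word $u_{(s-1)L+1}\dots u_{sL}$ is made of $2L$ poor factors $v_1,\dots,v_{2L}$, in this order, with at most one letter between two consecutive ones. Write the pool as $\sigma_1\dots\sigma_{2L}$, where each $\sigma_j$ consists of $H$ batches. By the first point of Lemma~\ref{lem:samples}, $v_j$ carries $\sigma_j$ with probability at most $\pi_{A,p}(v_j)^H<2^{-H}$.

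\medskip
Suppose that no $v_j$ carries $\sigma_j$. Then, by induction on $j$, the time $T_{s-1}\cdot(\sigma_1\dots\sigma_j)$ is later than the end of $v_j$. In particular, every letter before $v_{j+1}$ has been read at that time, so the induction can continue. The case $j=2L$ says that the pool is not carried. So the first condition fails with probability at most $2L2^{-H}=2^{-9}$.

\medskip
The word $u_{sL+1}\dots u_{sL+L-1}$ consists of $L/2$ rich factors separated by factors covering $A$. By the second point of Lemma~\ref{lem:samples} and induction, it fails to carry a given batch with probability at most $2^{-L/2}$. So the second condition fails with probability at most $K2^{-L/2}=2^{-21}$. Since $2^{-9}+2^{-21}<1/500$, this proves (1).

\claim{2}{With probability at least $\frac12e^{-k/1000}$, the route is unambiguous, and both $Q_s$ and $Q_{s+4}$ suit stage $s$ for every $1\leq s\leq M$.}
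For $1\leq r\leq M+4$, let $E_r$ be the event that $Q_r$ does not suit stage $r$, or that $r>4$ and $Q_r$ does not suit stage $r-4$. By (1), its probability is less than $1/250<1/(15e)$. It depends only on the variables $\xi_{r',i}$ with $r-7\leq r'\leq r$. So Theorem~\ref{thm:lll} applies with $\Delta=14$, and no $E_r$ occurs with probability at least
\[
(14/15)^{M+4}\geq e^{-(M+4)/14}\geq e^{-k/1000}.
\]

Now let $a$ and $r$ be as in (R2). An element $i\in A$ lies in $Q_r\setminus(Q_a\cup\dots\cup Q_{a+5})$ whenever $\xi_{r,i}\leq\delta$ and $\xi_{r',i}>\delta$ for all $r'$ in $\{r-7,\dots,r-1\}\cup\{a,\dots,a+5\}$. This happens with probability at least $\delta(1-\delta)^{13}>1/50$, independently for distinct $i$. Since $|A|\geq k/2$, condition (R2) fails with probability at most $(M+6)^2e^{-k/100}$. For large $k$ this is less than $\frac12e^{-k/1000}$, which proves (2).

\claim{3}{Suppose that the event in (2) occurs. Then, for some values of $h_s^-$ and $h_{s+4}^+$ with $1\leq s\leq M$, the hypothesis of Lemma~\ref{lem:fronts} is satisfied.}
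We choose $h_s^-$ by induction on $s$. Let $t=\alpha_{s-1}$, so that $T_{s-1}\leq t\leq T_s$. Since $Q_s$ suits stage $s$, we have
\[
t\cdot Q_s\geq T_{s-1}\cdot Q_s>T_s.
\]
Let $h_s^-$ be the least $h\geq1$ such that the sequence $\sigma$ formed by the first $h$ batches of $Q_s$ satisfies $t\cdot\sigma>T_s$. Taking for $i$ the last element of $\sigma$ in the definition of $\alpha_s$, we get $\alpha_s\geq t\cdot\sigma>T_s$.

\medskip
By the minimality of $h$, the first $h-1$ batches are completed by time $T_s$. The $h$th batch is carried by $u_{sL+1}\dots u_{sL+L-1}$, so $\sigma$ is completed by the end of $u_{sL+L-1}$. The next factor $u_{(s+1)L}$ covers $A$, hence $t\cdot(\sigma i)\leq T_{s+1}$ for every $i\in A$. Each $\pre_s^-(i)$ is a prefix of $\sigma$, and so $\alpha_s\leq T_{s+1}$. The values $h_{s+4}^+$ are chosen in the same way, using $\beta_{s-1}$ and $Q_{s+4}$. This proves (3).

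\bigskip
The event in (2) does not depend on the variables $h_r^+,h_r^-$. The $2M$ variables in (3) take the required values with probability $K^{-2M}\geq2^{-k/4}$. By Lemma~\ref{lem:fronts}, and removing the conditioning on $A$, the state $f^w(x^0)$ is not a fixed point with probability at least
\[
2^{-k}\cdot\tfrac12e^{-k/1000}\cdot2^{-k/4}\geq4^{-k}.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:tau}}\label{sec:theorems}

The lower bound in Theorem~\ref{thm:main} is the case $\tau=n$ of the second point of Theorem~\ref{thm:tau}, so it is enough to prove the latter theorem. A BN with fewer than $n$ components can be completed by constant components, which does not make it easier to fix. So we only need networks with at most $n$ components.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:tau}}]
Let $k_0$ be such that Lemma~\ref{lem:random} holds for $k\geq k_0$. We begin with the first point. A word fixing a constant network contains every letter, so it has length at least $n$. This settles the case $\tau<k_0$. If $\tau\geq k_0$, take $k=\tau$ and $d=\lfloor n/\tau\rfloor\geq n/(2\tau)$. By Lemma~\ref{lem:random}, a word fixing all the members of $\mathcal M(G_{k,d})$ has length greater than $\gamma dk^3\geq\gamma\tau^2n/2$.

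\medskip
For the second point, let $k=\lfloor\tau/7\rfloor$ and $d=\lfloor n/k\rfloor-6$. Since $n/k\geq7$, we have $d\geq n/(8k)$. For large $n$ we also have $k\geq4\log_2n\geq k_0$. Let $\mathcal Y$ be the set of $\eta\in\B^{3k}$ with exactly $\lfloor3k/2\rfloor$ ones. It is an antichain, of size at least $8^k/(3k+1)$. For each $\eta\in\mathcal Y$, draw independently a pair $(f^{(\eta)},x^{(\eta)})$ as in Lemma~\ref{lem:random}.

\claim{1}{With positive probability, no word of length at most $\gamma dk^3$ fixes all the networks $f^{(\eta)}$.}
A given word does so with probability at most
\[
(1-4^{-k})^{|\mathcal Y|}\leq\exp\left(-\frac{2^k}{3k+1}\right)\leq\exp\left(-\frac{n^4}{12\log_2n+1}\right).
\]
The alphabet has at most $n$ letters and $\gamma dk^3\leq n^3$, so there are at most $(n+1)^{n^3}$ words to consider. The product of these two quantities tends to $0$. This proves (1).

\bigskip
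Fix networks as in (1). We define a BN $F$ with $kd+6k\leq n$ components, whose states are the triples $(x,y,y')$ with $x\in\B^{[k]\times[d]}$ and $y,y'\in\B^{3k}$:
\[
F(x,y,y')=\Big(\bigvee_{\eta\in\mathcal Y,\ \eta\leq y}f^{(\eta)}(x),\ y',\ y\Big).
\]
The disjunction is taken componentwise, and it is zero if there is no such $\eta$. This network is monotone. Its interaction digraph consists of a subgraph of $G_{k,d}$, of $3k$ cycles of length two, and of arcs from these cycles to $G_{k,d}$. So it has no loops, and $4k\leq\tau$ vertices meet all its cycles.

\medskip
Let $\eta\in\mathcal Y$. Since $\mathcal Y$ is an antichain, we have $F(x,\eta,\eta)=(f^{(\eta)}(x),\eta,\eta)$ for every $x$. Therefore, if a word fixes $F$, then deleting its letters outside $[k]\times[d]$ gives a word that fixes every $f^{(\eta)}$. We conclude from (1) that
\[
\fix(F)>\gamma dk^3\geq\gamma k^2n/8,
\]
and $k\geq\tau/8$ when $n$ is large.
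\end{proof}

\section{Concluding remarks}\label{sec:conclu}

The network $F$ has no loops, so it describes the best responses in a game. Give each player $i$ the strategies $0$ and $1$ and the payoff $x_i(F_i(x)-\frac12)$. Then $F_i(x)$ is the unique best response of $i$, and the game is supermodular because $F$ is monotone. Thus, in some supermodular game with $n$ players and two strategies each, every schedule of best responses that leads from all profiles to a pure Nash equilibrium has $\Omega(n^3)$ moves. From each given profile, $2n$ moves are enough.

\medskip
We have not tried to optimize the constant $c$, which is very small. It would be interesting to find the asymptotic values of $\lambda(n)$ and $\Lambda(n)$, and to know whether they agree. Also, the networks of Lemma~\ref{lem:random} have monotone formulas of polynomial size, while $F$ is not explicit and stores exponentially many of them. We do not know whether a single monotone network with formulas of polynomial size can have cubic fixing length.

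\medskip
Finally, our networks use both conjunctions and disjunctions to recognize the current stage and to adjust the speed of the fronts. The argument therefore says nothing about the length needed to fix all the {\em conjunctive} networks at once, a family also considered in \cite{AGRS20,GR18}. We leave open whether this length is cubic.

\appendix

\section{The upper bound}\label{app:upper}

The following is the bound of \cite{AGRS20}, up to the constant. With $\tau=n$ it gives $\lambda(n)=O(n^3)$.

\begin{proposition}
Let $G$ be a digraph on $[n]$ with $\tau(G)\leq\tau$, where $1\leq\tau\leq n$. Some word of length at most $2\tau^2n$ fixes every member of $\mathcal M(G)$.
\end{proposition}

\begin{proof}
We may assume that $[\tau]$ meets every cycle. Let $J=[n]\setminus[\tau]$, and let $u$ be a topological ordering of $J$. Whatever the state is, all the components in $J$ are stable after $u$ has been applied. For $1\leq i\leq\tau$, let $w_i$ be the letter $i$ followed by $i$ rounds, where a round is the word $u,1,\dots,i-1$. Then $|w_i|\leq in$, so $uw_1\dots w_\tau$ has length at most $n+n\tau(\tau+1)/2\leq2\tau^2n$.

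\medskip
Let $f\in\mathcal M(G)$. We prove by induction on $i$ that all the components in $J\cup[i]$ are stable after $uw_1\dots w_i$. If the first letter of $w_i$ changes nothing, then they are all stable at that point, and the rest of $w_i$ has no effect. So suppose that this letter increases component $i$; the other case is symmetric. By monotonicity, the new state $x$ satisfies $f_j(x)\geq x_j$ for all $j\in J\cup[i]$, and updates in $J\cup[i]$ preserve this property. Hence component $i$ stays stable, and components can only increase during the $i$ rounds. At most $i-1$ of these changes occur in $[i-1]$, so some round changes no component of $[i-1]$. At the end of that round all the components in $J\cup[i]$ are stable, and the remaining rounds have no effect.
\end{proof}

\end{document}
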